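# Competitive task systems with machine learned advice

Claude

*Autonomous unpublished manuscript*

## Abstract

A caching algorithm that is told when pages will return need lose only logarithmically in the error of those predictions. Lykouris and Vassilvitskii, who introduced this model, conjectured that rate and asked for comparable algorithms in other online settings. For metrical task systems, the general model of online decisions with switching costs, the known guarantees are linear in the error.

We give an exponential improvement for every metrical task system. Given predicted cost functions with total absolute error $\eta$, our algorithm has competitive ratio
$$O\big(\log^2(2+\eta/\mathrm{OPT}+\log\Delta)\big),$$
where $\Delta$ is the aspect ratio of the metric. The bound does not depend on the number of states, and the algorithm does not know $\eta$. The rate $\log^2(\eta/\mathrm{OPT})$ is optimal, and a doubly logarithmic dependence on $\Delta$ is unavoidable. We also obtain a polylogarithmic guarantee for switching among many predictors, which applies to the $k$-server problem on any metric.

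## 1 Introduction

An algorithm that relies on a learned model should do well when the model is right and should survive when it is wrong. Most deployed models are neither, so what matters most is how quickly performance decays in between.

For caching the decay is very slow. Write $\epsilon$ for the prediction error divided by the offline optimum. Lykouris and Vassilvitskii [LV18] obtained competitive ratio $O(1+\sqrt\epsilon)$ and conjectured that a logarithmic rate is possible, which Rohatgi [Roh20] confirmed. A predictor can therefore be wrong by many times the optimal cost and still be useful.

For general metrical task systems, the error-dependent guarantees we know of are linear in $\epsilon$. A ratio of $O(\log^2 n)$ is available on $n$ states without any predictions [BCLL19], so these guarantees stop helping at $\epsilon\approx\log^2 n$. This leads to our question:

> *Is slow degradation with the prediction error peculiar to caching, or does it hold for online decision making in general?*

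We show that it holds in every metrical task system when, as in [LV18], the predictor forecasts the input and is evaluated by absolute loss.

### 1.1 Our contribution

Our main result (Theorem 4) is an algorithm, *Predictive Shortlist*, with competitive ratio $O(\log^2(2+\epsilon+\log\Delta))$. On metrics of polynomial aspect ratio, it improves on the worst-case $\log^2 n$ whenever $\epsilon=n^{o(1)}$. We complement it in three ways.

- **The rate is optimal.** Among metrics with $\log\Delta\le\epsilon$, the best possible ratio is $\Theta(\log^2\epsilon)$ (Theorem 8).
- **The aspect ratio matters.** Every algorithm has ratio $\Omega(\min\{\epsilon,\log\log\Delta\})$ on some star (Theorem 8). So no bound in terms of $\epsilon$ alone can be sublinear.
- **The hypotheses are needed.** Deterministic algorithms have a linear rate. So do randomized ones if the loss counts only the worst state at each step (Proposition 3).

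The algorithm maintains a changing shortlist of states. Keeping a copy of the system in every listed state would cost only $\mathrm{poly}(\epsilon,\log\Delta)$ times the optimum, and yet a nearly optimal path runs through the list. A randomized walk on the list then turns this polynomial overhead into a squared logarithm.

As consequences, we treat the $k$-server problem on $k+1$ points with predicted requests (Corollary 9). We also strengthen the black-box combination of predictors in any task system (Theorem 10).

### 1.2 Example: choosing a machine

A job runs for a known period on one of $n$ machines and pays 1 for each migration. Suppose that some machine has total running cost at most 1. Suppose also that the predictor never overestimates a cost, and that its errors sum to at most $M$.

List the $M$ machines of least predicted cost. Either the good machine is listed, or every listed machine has predicted cost at most 1. In the second case, some listed machine receives at most one unit of error. Either way the list contains a machine of true cost at most 2, so the classical algorithm for $M$ machines [BLS92] pays $O(\log M)$.

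In a general metric, the good solution moves, the alternatives to it lie at many distances, and errors have both signs. Listing $M$ alternatives recursively at every distance would make the list exponentially long. We instead let the observed errors pay for additions to the list.

### 1.3 Related work

**Caching.** Following [LV18], Rohatgi [Roh20] and Wei [Wei20] improved the dependence on the error. Bansal et al. [BCKPV22] treated weighted pages, and Chen et al. [CZT+26] sharpened the worst-case guarantee. These works use the structure of caching, and their results are incomparable to ours. Our choice of plans that last as long as possible is Bélády's rule [Bel66] applied to paths.

**Task systems.** The model is due to Borodin, Linial and Saks [BLS92]. Its worst-case randomized ratio is $\Theta(\log^2 n)$ [BCLL19, BCR23]. The closest work with predictions is by Antoniadis et al. [ACEPS20]. They predict the states of an offline solution and obtain a ratio linear in the error, which is necessary for that type of prediction. Christianson et al. [CSW23] study the trade-off between consistency and worst-case performance, and Coester et al. [CTT26] predict dual solutions. Antoniadis et al. [ACEPS23] show that competing with the best switching among $m$ predictors has ratio $\Theta(m^2)$.

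**Tools.** Our walk on the shortlist is an instance of layered graph traversal [PY91]. It follows the regularization approach of Bubeck, Coester and Rabani [BCR22], and especially that of Bai, Coester and Cosson [BCC25], who prove an $O(\log^2 w)$ bound for unweighted graphs of width $w$.

The form of Theorem 1 resembles bounds for collective tree exploration [CM24]. We also recall, but have not been able to verify, a recent announcement by Cosson and Massoulié of an $O(\log^2 k)$ bound for exploration by $k$ agents using a power regularizer. Theorem 1 may follow from that work. We prove it in full but claim no priority for it or for the regularizer. Our contribution is the construction of the shortlist and its consequences.

Lemma 7 is in the spirit of light approximate shortest-path trees [KRY95]. Our lower bounds build on [BCR23] and on Meyerson's parking permit distribution [Mey05].

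## 2 Task Systems with Machine Learned Advice

### 2.1 Preliminaries

**Task systems.** Let $(X,d)$ be a finite metric space, scaled so that its smallest nonzero distance is 1, and let $\Delta$ be its diameter. Write $B(p,s)$ for the closed ball of radius $s$ around $p$.

The algorithm starts in a state $x_0$. At step $t=1,\dots,T$ it sees a task $c_t:X\to[0,\infty)$, chooses a state $x_t$, and pays $d(x_{t-1},x_t)+c_t(x_t)$. The offline optimum is $\mathrm{OPT}$. Inputs are oblivious to the algorithm's randomness.

**Layered trees.** A *layered tree* is a rooted tree with nonnegative edge lengths that is revealed one nonempty layer at a time. Every node of layer $t$ has its parent in layer $t-1$. After seeing a layer, a walker must move to one of its nodes, paying the tree distance.

Let $D$ be the least distance from the root to the last layer, and let $\Lambda$ be the total length of the tree. Put
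$$g(D,\Lambda)=D\ln^2(e+\Lambda/D).$$
Since $r\mapsto\ln^2(e+r)$ is positive, increasing and concave, $g$ is nondecreasing in both arguments and concave in $\Lambda$. The following theorem is proved in Appendix A.

**Theorem 1.** *There is a randomized walker with expected cost $O(g(D+1,\Lambda))$. It needs no knowledge of $D$, $\Lambda$ or the number of layers.*

We apply it to trees whose nodes are labelled by states and whose root is labelled $x_0$. An edge from a node labelled $z$ to a node labelled $x$ in layer $t$ has length $d(z,x)+c_t(x)$. An algorithm that follows the walker's labels pays no more than the walker.

**Scales and checkpoints.** Let $s^*$ be the least power of two that is at least $\Delta$. The *scales* are the powers of two from $2^{-7}$ to $16s^*$. Their number $L$ satisfies $12\le L\le 13+\log_2\Delta$.

Take a rooted tree with edge lengths, and let $\operatorname{dep}$ denote distance from the root. Draw an offset $\theta$ uniformly from $[0,16s^*)$. A node $v$ with parent $u$ is an *$s$-checkpoint* if
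$$\lfloor(\operatorname{dep}(v)+\theta)/s\rfloor>\lfloor(\operatorname{dep}(u)+\theta)/s\rfloor .$$
The root is a checkpoint at every scale. The *$s$-anchor* of $v$ is the last $s$-checkpoint on the path from the root to $v$, which may be $v$ itself. The following is immediate.

**Fact 2.** *A tree of total length $\Lambda$ has, in expectation, at most $\Lambda/s$ non-root $s$-checkpoints. Every node is at distance less than $s$ from its $s$-anchor. Every $2s$-checkpoint is an $s$-checkpoint.*

### 2.2 Prediction model

The predictor supplies tasks $\hat c_1,\dots,\hat c_T:X\to[0,\infty)$ in advance. Its error is the absolute loss
$$\eta=\sum_t\sum_{x\in X}e_t(x),\qquad e_t(x)=|c_t(x)-\hat c_t(x)|.$$
A path has a *true cost*, computed with $c$, and a *predicted cost*, computed with $\hat c$. Both include movement.

As in [LV18], we normalize the error by the optimum. An algorithm has *$\epsilon$-assisted ratio* $\rho$ if its expected cost is at most $\rho\cdot\mathrm{OPT}+b$ whenever $\eta\le\epsilon\cdot\mathrm{OPT}$. The constant $b$ may depend on the metric and on $\epsilon$, but not on the input.

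## 3 Main result: Predictive Shortlist

### 3.1 Blindly following the predictor is not sufficient

Following a path that is optimal for the predicted tasks costs at most $\mathrm{OPT}+2\eta$, since the true and predicted costs of any path differ by at most $\eta$. To beat this linear rate, we need both randomization and a loss that counts every mispredicted state.

**Proposition 3.** *Let $\epsilon\ge1$. On a large enough uniform metric, every deterministic algorithm has $\epsilon$-assisted ratio $\Omega(\epsilon)$. If the loss is replaced by $\sum_t\max_x e_t(x)$, the same holds for randomized algorithms.*

*Proof.* Each task charges $1/\epsilon$ to all states, as predicted, and an unpredicted 1 to some states. In both constructions the relevant loss is $T\le\epsilon\cdot\mathrm{OPT}$.

Against a deterministic algorithm, charge its current state. It then pays at least 1 per step. Among $n\ge\epsilon$ states, one is charged at most $T/\epsilon$ times, so $\mathrm{OPT}\le2T/\epsilon+1$.

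For the second claim, let the states be the bit strings of length $m=\lceil\epsilon\rceil$, and use rounds of $m$ steps. Step $j$ of a round charges the states whose $j$-th bit equals a fresh random bit. Any algorithm pays at least $1/2$ per step in expectation. One state escapes each round, so $\mathrm{OPT}\le T/\epsilon+T/m$. ∎

### 3.2 Predictive Shortlist algorithm

We first describe the algorithm on a restricted kind of input. A *run with parameter $M$*, where $M\ge L$ is an integer, is a stretch of tasks with three properties:

- it can be served at cost at most $\Delta$ from some initial state;
- its error is at most $M\Delta$;
- all true and predicted values are at most $2^{-7}$.

The algorithm knows $M$ but not when the run ends. The proof of Theorem 4 cuts a general input into runs.

**Plans.** A *node* $(x,t)$ stands for being in state $x$ after step $t$. For $t\le t'$, let $\hat d((x,t),(x',t'))$ be the least predicted cost of starting in $x$, serving steps $t+1,\dots,t'$, and then moving to $x'$. This function satisfies the triangle inequality and is at least $d(x,x')$.

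A *plan* from $(x,t)$ is a possibly empty sequence of states for steps $t+1,\dots,t'$. A *longest plan of budget $b$* maximizes $t'$ among plans of predicted cost at most $b$, with ties broken by a fixed rule. Such a plan stays within distance $b$ of $x$. If $\hat d((x,t),(x',t'))\le b$, it lasts at least through step $t'$.

**The shortlist.** The algorithm grows a tree of nodes called the *base*, rooted at $(x_0,0)$. The same pair $(x,t)$ may occur in it more than once. Each base edge is at least as long as the $\hat d$-distance between its ends. Checkpoints of the base are defined with one random offset.

Every $s$-checkpoint of the base launches a *guide*, which is a longest plan of budget $16s$ from that node. Guides are not added to the base.

For each scale $s$, the algorithm also keeps a *residual* $r_s:X\to[0,\infty)$, initially zero.

> **Algorithm 1 (step $t$ of a run).**
>
> 1. For every scale $s$, add $e_t$ to $r_s$.
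> 2. For every scale $s$, while some ball $B(p,s)$ has total residual at least $s$:
>    - Raise an *alarm* $(p,s)$, and set $r_s$ to zero on that ball.
>    - If some base node $u$ of time less than $t$ has $\hat d(u,(p,t))\le12s$, *accept* the alarm and attach $(p,t)$ to $u$ by an edge of that length.
>    - If the alarm is accepted, launch a *family* of $M$ plans from $(p,t)$. Each is a longest plan of budget $3s$ among those that avoid the nodes of the earlier plans in this family. Attach the plans below $(p,t)$ in the base, using predicted step costs as edge lengths.
> 3. Launch the guides of the base checkpoints of time $t$.
> 4. Let $S_t$ be the set of states occupied at time $t$ by base nodes or guides.

We set $S_0=\{x_0\}$, and the root launches its guides at time 0.

**Moving on the shortlist.** We arrange the nodes $(x,t)$ with $x\in S_t$ into a layered tree in two steps.

First form a *reference tree*, in which the parent of $(x,t)$ is a nearest state of $S_{t-1}$. Its total length is the *upkeep*
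$$U=\sum_{t\ge1}\sum_{x\in S_t}\big(d(x,S_{t-1})+c_t(x)\big).$$
Define checkpoints of the reference tree with a second, independent offset.

Next form the *final tree*. The allowed parents of $(x,t)$ are:

- its reference parent;
- if $(x,t)$ is an $s$-checkpoint of the reference tree for a scale $s\ge1$, every $z\in S_{t-1}$ with $d(z,x)\le3s$.

Among these, $(x,t)$ takes the parent that minimizes its own distance from the root in the final tree. The algorithm follows the walker of Theorem 1 on the final tree.

### 3.3 Analysis

**Theorem 4.** *On every metrical task system, and without knowing $\eta$, Predictive Shortlist has expected cost*
$$O\!\left((\mathrm{OPT}+\Delta)\,\log^2\Big(L+\frac{\eta}{\mathrm{OPT}+\Delta}\Big)\right).$$
*In particular, its $\epsilon$-assisted ratio is $O(\log^2(2+\epsilon+\log\Delta))$ for all $\epsilon$ simultaneously.*

The proof rests on three lemmas about a run: the shortlist is cheap, it contains a good path, and the final tree preserves both properties. We use one property of alarms throughout.

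> **(A)** If the errors in $B(q,s)$ during $(t_0,t]$ total at least $s$, then an alarm $(p,s)$ with $d(p,q)\le2s$ is raised during $(t_0,t]$.

Indeed, otherwise no residual in $B(q,s)$ would be erased during this interval, and the loop in step 2 could not have ended at time $t$.

**Lemma 5.** *In a run, $\mathbb E[U]=O(L^2M^2\Delta)$.*

*Proof.* An alarm at scale $s$ erases at least $s$ of the residual $r_s$, so there are at most $M\Delta/s$ such alarms. An accepted one adds length at most $(12+3M)s$ to the base. Hence the base has total length $\Lambda_0=O(LM^2\Delta)$.

The base does not depend on the offset. By Fact 2, the guides have expected total predicted cost at most
$$\sum_s16s\,(1+\Lambda_0/s)=O(L^2M^2\Delta).$$

If $(x,t)$ lies on a plan, then the preceding state of that plan, or its origin, is in $S_{t-1}$. So $d(x,S_{t-1})+\hat c_t(x)$ is at most the predicted cost of that step of the plan.

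Every other listed node is the center $(p,t)$ of an accepted alarm $(p,s)$. Let $a$ be the $s$-anchor of its parent in the base. Then $\hat d(a,(p,t))\le13s$, so the scale-$s$ guide of $a$ lasts through step $t$. The position of this guide at time $t-1$, possibly its origin, is in $S_{t-1}$ and lies within $16s+13s$ of $p$. Thus $d(p,S_{t-1})+\hat c_t(p)\le30s$. These terms sum to $O(LM\Delta)$.

Finally, each pair $(x,t)$ occurs only once in $U$. Replacing $\hat c$ by $c$ therefore adds at most $M\Delta$. ∎

The next lemma is the core of the argument. We imitate an optimal path at a varying precision $s$. The precision becomes coarser only when the optimal path pays, and it becomes finer when that path comes close to the base.

**Lemma 6.** *In a run, for every offset, there is a path $\gamma$ of true cost $O(\Delta)$ with $\gamma_t\in S_t$ for all $t$.*

*Proof.* Let the run have $\tau$ steps. Fix a path $o_0,\dots,o_\tau$ of true cost at most $\Delta$, and write $O_t=(o_t,t)$.

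We cut time into *stages*. A stage starts at a time $t_0$ with a scale $s\le s^*$ and a base node $v$, of time at most $t_0$, such that
$$\hat d(v,O_{t_0})\le6s.\tag{1}$$
The first stage has $t_0=0$, $s=s^*$, and $v$ equal to the root.

Let $t^+\le\tau$ be the last time such that the true cost of $o$ in $(t_0,t^+]$ is at most $s$. The stage ends in one of two ways.

- Suppose that, at some $t\in(t_0,t^+]$, a base node of time $t$ lies within distance $3s$ of $o_t$. The stage ends at the first such time $t_1$ and is called *descending*. The next stage uses that base node and scale $s/2$, or scale $s$ if $s=2^{-7}$. It satisfies (1).
- Otherwise the stage ends at $t_1=t^+$. If $t_1<\tau$, it is called *ascending*, and the next stage uses the same $v$ and scale $2s$. In this case $s<\Delta$, so $2s\le s^*$.

We stop when $t_1=\tau$. This happens eventually, because descending stages advance time and ascending stages increase the scale.

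*Step 1: the predicted cost of $o$ in a stage is at most $3s$.* It suffices to show that the errors along $o$ in the stage total at most $2s$.

Suppose they first reach $s$ at a time $t\le t_1$. At that time they are at most $s+2^{-7}\le2s$. The path $o$ stays in $B(o_{t_0},s)$ during the stage. By (A), an alarm $(p,s)$ is raised at some $t'\in(t_0,t]$, and $d(p,o_{t'})\le3s$. Moreover,
$$\hat d(v,(p,t'))\le6s+3s+3s=12s,$$
so the alarm is accepted. This places a base node within $3s$ of $o_{t'}$. Hence $t_1\le t'\le t$, so $t_1=t$ and the claim follows.

In particular $\hat d(v,O_{t_1})\le9s$, so ascending stages also preserve (1).

*Step 2: serving a stage.* Let $a$ be the $s$-anchor of $v$, and let $q$ be its state. For all $t\in[t_0,t_1]$ we have $\hat d(a,O_t)\le10s$. Hence $d(q,o_t)\le10s$, and the scale-$s$ guide of $a$ lasts through $t_1$. The path $\gamma$ begins the stage on this guide.

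If the errors along the guide during $(t_0,t_1-1]$ total less than $16s$, then $\gamma$ stays on the guide until $t_1$.

Otherwise, let $t<t_1$ be the time at which these errors reach $16s$. The guide stays in $B(q,16s)$. By (A), an alarm $(p,16s)$ with $d(p,q)\le32s$ is raised at some $t'\in(t_0,t]$. Following the guide and then moving to $p$ shows that $\hat d(a,(p,t'))\le16s+48s$. So this alarm is accepted, and it launches a family of budget $48s$.

By the definition of $t_1$, no node $O_j$ with $t'<j<t_1$ lies on this family. Put $t''=t_1-1$ if $O_{t_1}$ lies on the family, and $t''=t_1$ otherwise. Then $o_{t'+1},\dots,o_{t''}$ is a plan from $(p,t')$ that avoids the whole family. Its predicted cost is at most
$$d(p,o_{t'})+3s\le32s+10s+3s\le48s.$$
This plan was a candidate when each member of the family was chosen. Therefore all $M$ members last through $t''$.

The members are node-disjoint. So one of them meets error at most $\eta_{\rm st}/M$ during $(t',t'']$, where $\eta_{\rm st}$ is the total error in the stage. The path $\gamma$ follows the guide through $t'$ and then this member through $t''$. If $t''<t_1$, it serves step $t_1$ in state $o_{t_1}$, which in that case is listed.

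Account for the stage as if $\gamma$ started it in $o_{t_0}$ and ended it in $o_{t_1}$. By the triangle inequality, this overestimates the total cost of $\gamma$, apart from the initial distance $d(x_0,o_0)\le\Delta$. The cost of the stage has four parts:

- at most $16s+17s$ on the guide;
- at most $48s+\eta_{\rm st}/M$ on the family;
- at most $s$ in state $o_{t_1}$;
- at most four jumps within $B(q,80s)$.

So the stage costs $O(s)+\eta_{\rm st}/M$.

If $s=2^{-7}$, every state used is within $90s<1$ of $o$. In that case $\gamma$ coincides with $o$, and the stage costs exactly what $o$ pays. Such stages cost at most $\Delta$ in total.

*Step 3: summing over stages.* In an ascending stage, $o$ pays more than $s$ in $(t_0,t_1+1]$. So it pays more than $s/2$ either in $(t_0,t_1]$ or in step $t_1+1$.

The intervals $(t_0,t_1]$ are disjoint, so the scales of stages of the first kind sum to at most $2\Delta$. Ascending stages with the same $t_1$ have distinct scales, because a descending stage always advances time. So the scales of stages of the second kind sum to at most $4\Delta$.

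The scale therefore increases by at most $6\Delta$ in total. Each descending stage above the lowest scale, other than the last stage, decreases it by $s/2$. The scales of these stages thus sum to at most $2(s^*+6\Delta)$. The last stage has scale at most $s^*$. Finally, $\sum\eta_{\rm st}/M\le\Delta$. ∎

The path $\gamma$ jumps freely within the shortlist, but a tree cannot afford an edge for every possible jump. The next lemma shows that jumps into checkpoints suffice.

**Lemma 7.** *Given the sets $S_t$, the final tree has expected total length at most $(1+3L)U$. For every path $\gamma$ with $\gamma_t\in S_t$ for all $t$, its last layer has a node at distance at most $5\,\mathrm{cost}(\gamma)$ from the root.*

*Proof.* The final edge into a node is longer than its reference edge by at most $3s$, where $s$ is the largest scale at which the node is a checkpoint. If the node is not a checkpoint, the two edges are equal. Fact 2 now gives the bound on the length.

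Let $D(\cdot)$ denote distance from the root in the final tree. Along any reference edge, $D$ increases by at most the length of that edge. We show by induction on $t$ that $D(\gamma_t,t)$ is at most 5 times the cost of $\gamma$ through step $t$.

If $\gamma_t=\gamma_{t-1}$, then step $t$ is a reference edge, and the claim follows.

Otherwise step $t$ costs at least 1. For each scale $s\ge1$, let $(z_s,t_s)$ be the $s$-anchor of $(\gamma_t,t)$ in the reference tree. Call $s$ *good* if $t_s=0$ or $d(\gamma_{t_s-1},z_s)\le3s$. The scale $s^*$ is good. Let $s$ be the least good scale.

We claim that $\gamma$ pays at least $s$ during steps $\max\{t_s,1\},\dots,t$. This is clear if $s=1$. If $s>1$, then $s/2$ is not good. So $t_{s/2}\ge\max\{t_s,1\}$, and
$$d(\gamma_{t_{s/2}-1},\gamma_t)\ge d(\gamma_{t_{s/2}-1},z_{s/2})-d(z_{s/2},\gamma_t)>3s/2-s/2=s,$$
which proves the claim.

If $t_s=0$, then $D(\gamma_t,t)<s$ and we are done. Otherwise $\gamma_{t_s-1}$ is an allowed parent of the anchor. Since task values are at most 1,
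$$D(\gamma_t,t)\le D(\gamma_{t_s-1},t_s-1)+(3s+1)+s\le D(\gamma_{t_s-1},t_s-1)+5s.$$
The induction hypothesis at time $t_s-1$ completes the step. ∎

*Proof of Theorem 4.* **One run.** By Lemmas 5–7, the final tree always has $D=O(\Delta)$, and its expected total length is $O(L^3M^2\Delta)$. By Theorem 1, Jensen's inequality and $M\ge L$, a run has expected cost $O(\Delta\log^2M)$.

**Large task values.** Consider a stretch that has the first two properties of a run. Cap all true and predicted values at $3\Delta$, and split each task into $\lceil384\Delta\rceil$ equal tasks. Neither the optimum nor the error increases, and all values are now at most $2^{-7}$.

To serve an original task, simulate all of its pieces and choose the visited state of least capped cost. This costs no more than the simulation. If that capped cost is $3\Delta$, serve the task instead in a state of true cost at most $\Delta$, which exists by the first property. The detour adds at most $2\Delta$ in movement, so the total is again no larger.

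**Phases.** End a phase at the first task after which the phase cannot be served at cost at most $\Delta$ from any initial state. Serve that task in a state minimizing $c_t$, at cost at most $\Delta+\min_xc_t(x)$. These minima sum to at most $\mathrm{OPT}$. The number $K$ of phases satisfies $K\Delta\le\mathrm{OPT}+\Delta$.

Serve the other tasks of a phase by runs, starting with $M=L$. Whenever the error of the phase, including the current task, exceeds $M\Delta$, square $M$ until it no longer does and begin a new run. Each run starts by returning to $x_0$, at cost at most $\Delta$.

In a phase with error $\eta_i$, the last parameter is at most $\max\{L,(\eta_i/\Delta)^2\}$. The cost bounds of successive runs grow geometrically, so the phase costs $O(\Delta\ln^2(L+\eta_i/\Delta))$ in expectation. By concavity,
$$\sum_{i=1}^K\Delta\ln^2\Big(L+\frac{\eta_i}{\Delta}\Big)\le K\Delta\ln^2\Big(L+\frac{\eta}{K\Delta}\Big).$$
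As with $g$, the right side is nondecreasing in $K\Delta$. Replacing $K\Delta$ by $\mathrm{OPT}+\Delta$ proves the theorem. ∎

### 3.4 Tightness of analysis

**Theorem 8.** *Let $\epsilon$ and $\Delta$ be sufficiently large. For each of the following bounds, there is a metric of aspect ratio at most $\Delta$ on which every randomized algorithm has at least that $\epsilon$-assisted ratio:*

1. $\Omega(\log^2\min\{\epsilon,\Delta\})$;
2. $\Omega(\min\{\epsilon,\log\log\Delta\})$.

*Proof of part 1.* In the *set request* problem, the algorithm must move into a requested set of states at every step. Bubeck, Coester and Rabani [BCR23] construct, for every $n$, a connected unweighted graph on at most $n$ vertices with the following property. On its shortest-path metric, every randomized algorithm for set requests has ratio $\Omega(\log^2n)$, whatever the additive constant.

Take the largest $n$ with $n\le\Delta$ and $4n^3\le\epsilon$. We reduce set requests on this graph to inputs with $\eta\le\epsilon\cdot\mathrm{OPT}$.

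Let $w_t(x)$ be the least cost of serving the first $t$ requests and ending in $x$. The *support* of $w_t$ consists of the states $x$ for which no $y\ne x$ satisfies $w_t(x)=w_t(y)+d(y,x)$. We use three standard properties:

- the support is contained in the $t$-th request;
- $w_t=w_{t-1}$ on that request;
- $w_t(x)=\min_y\{w_t(y)+d(y,x)\}$, where $y$ ranges over the support.

Delete the requests that leave $w$ unchanged, and replace every other request by the support of the new $w$. This can be done online and preserves $w$. An algorithm for the new sequence is always in the current support, so it also serves the old sequence.

The function $w$ is integer valued and nondecreasing in time, and $w_T(x)-w_0(x)\le2\,\mathrm{OPT}$ for every $x$. So at most $2n\cdot\mathrm{OPT}$ requests remain.

Represent each remaining set by the task that costs 0 inside it and $2n$ outside it. A payment of $2n$ can be replaced by a detour into the set and back. Thus the optimum is unchanged, and any algorithm for the tasks gives an algorithm for the sets at no greater cost.

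Predict zero for every task. Then $\eta\le2n\cdot\mathrm{OPT}\cdot2n^2\le\epsilon\cdot\mathrm{OPT}$.

The prediction reveals only a horizon, up to which we pad with zero tasks. There are finitely many possible requests. So, by compactness, algorithms with a common guarantee for all horizons yield one that needs no horizon. The lower bound of [BCR23] applies to it. ∎

*Proof of part 2.* Let $h=\lfloor\log_2\Delta\rfloor$. Take a star with center 0 and leaves $1,\dots,h$, where leaf $i$ is at distance $2^i$ from the center.

A *0-block* is one step, called a day. An *$i$-block* consists of $h$ consecutive $(i-1)$-blocks, followed by one step that charges $2^i$ to leaf $i$. The input consists of $P$ independent $h$-blocks. Each is followed by a step that charges $G=2^{h+1}/\epsilon$ to all states. All of these charges are predicted correctly.

Every $h$-block is *active*. In an active block, the first $\min\{N,h\}$ sub-blocks are active, where $N$ is drawn independently with $\Pr[N\ge j]=2^{1-j}$. An active day charges an unpredicted 1 to the center. So $\eta$ is the number of active days. Its mean per $h$-block is $(2-2^{1-h})^h$, which lies between $2^{h-1}$ and $2^h$.

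*Online cost.* Fix a deterministic algorithm. When it serves an active day in state $i$, mark the $i$-block containing that day. Each marked $i$-block accounts for a separate payment of $2^i$. For $i\ge1$, this payment is either the departure from leaf $i$ or the final charge of the block.

Condition on the history when an $i$-block is first marked. The expected number of active days in that block from then on is at most $1+\sum_{j=1}^i2^{j-1}=2^i$. This is because each enclosing $j$-block has at most one further active sub-block in expectation.

Every active day lies in a block that has been marked by that day. So the marked payments have expectation at least $\mathbb E[\eta]\ge P2^{h-1}$.

*Offline cost.* Give each $i$-block the price $2^i$. Let $2^iY_i$ be the least price of a set of blocks covering the active days of an active $i$-block. Apart from the charges $G$, an offline path pays at most twice the price of a cover.

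For an upper bound we may ignore the truncation of $N$. Then $Y_0=1$ and
$$Y_i=\min\Big\{1,\ \tfrac12\sum_{j\le N}Y_{i-1}^{(j)}\Big\},$$
where the $Y_{i-1}^{(j)}$ are independent copies. Put $u_i=\mathbb E[Y_i]$. Since $\mathbb E[N]=2$, Jensen's inequality conditional on $N$ gives
$$u_i\le u_{i-1}-\mathbb E\big[(Nu_{i-1}/2-1)^+\big]\le u_{i-1}-\Pr[N\ge4/u_{i-1}]\le u_{i-1}-2^{-4/u_{i-1}}.$$
If $u_h>4/\log_2h$, each of the $h$ steps would decrease $u$ by more than $1/h$, which is impossible. Hence
$$\mathbb E[\mathrm{OPT}]\le P\,\big(G+2^{h+3}/\log_2h\big).$$

By the law of large numbers, $\eta\le2^{h+1}P=\epsilon GP\le\epsilon\cdot\mathrm{OPT}$ with probability $1-o(1)$ as $P\to\infty$. The marked payments per $h$-block are bounded, so the remaining inputs contribute only $o(P)$ to their expectation. Averaging over the algorithm's randomness gives ratio $\Omega(\min\{\epsilon,\log h\})$. ∎

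## 4 Discussion and extensions

### 4.1 Consistency, robustness and competitiveness together

Blum and Burch [BB00] combine any constant number of task system algorithms. For any $\beta\in(0,1)$, the combination has expected cost at most $1+\beta$ times the best of their costs, plus $O(\Delta/\beta)$.

Apply this to the blind algorithm of Section 3.1, to Predictive Shortlist, and to the $O(\log^2n)$-competitive algorithm of [BCLL19]. The result is a single algorithm with $\epsilon$-assisted ratio
$$(1+\beta)\cdot\min\big\{1+2\epsilon,\ O(\log^2(2+\epsilon+\log\Delta)),\ O(\log^2n)\big\}.$$
It meets all three desiderata of [LV18].

### 4.2 Predicted requests for $k$-server

The $\Omega(\log^2k)$ lower bound for $k$-server already holds on spaces with $k+1$ points [BCR23]. On such spaces, predictions remove the dependence on $k$.

**Corollary 9.** *Consider $k$-server on $k+1$ points, with predicted requests $\hat r_t$ satisfying $\sum_td(r_t,\hat r_t)\le\epsilon\cdot\mathrm{OPT}$. There is a randomized algorithm with ratio $O(\log^2(2+\epsilon+\log\Delta))$.*

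*Proof.* Let the state be the uncovered point, and let $\nu(r)$ be the distance from $r$ to its nearest neighbor. Represent a request to $r$ by the task that costs $2\nu(r)$ in state $r$ and 0 elsewhere. Paying this cost corresponds to moving the uncovered point to the neighbor and back, so the two problems are equivalent. A wrong prediction has error $2\nu(r_t)+2\nu(\hat r_t)\le4d(r_t,\hat r_t)$. Apply Theorem 4. ∎

### 4.3 Combining many predictors in a black-box manner

Lykouris and Vassilvitskii combine two algorithms so as to match the better one. A stronger goal is to match the best way of switching among them over time.

Let $m$ predictors suggest states $p^1_t,\dots,p^m_t$ online, all starting from $x_0$. Let $C$ be the sum of their true costs. Let $\mathrm{DYN}$ be the least cost of a path that is in some suggested state at every step.

**Theorem 10.** *In any metrical task system, including caching and $k$-server on any metric, there is a randomized algorithm with expected cost*
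$$O\Big((\mathrm{DYN}+1)\log^2\Big(2+\frac{C}{\mathrm{DYN}+1}\Big)\Big).$$

*Proof.* Build a layered tree with one node per predictor in each layer. Let $D_t(i)$ be the distance of node $i$ of layer $t$ from the root, with $D_0(i)=0$. As the parent of this node, choose the $j$ minimizing $D_{t-1}(j)+2d(p^j_{t-1},p^i_t)$.

By induction, $D_t(i)$ is at most twice the cost of any path through the suggestions that ends in $p^i_t$. So $D\le2\,\mathrm{DYN}$.

Comparing the chosen $j$ with the choice $j=i$ shows that the new edge has length at most
$$D_{t-1}(i)-D_t(i)+2d(p^i_{t-1},p^i_t)+2c_t(p^i_t).$$
Summing over $t$ and $i$ gives $\Lambda\le2C$. Apply Theorem 1. ∎

If each predictor costs at most $R\cdot\mathrm{DYN}$, the ratio is $O(\log^2(mR))$. Thus the $\Omega(m^2)$ lower bound of [ACEPS23] requires predictors that are exponentially worse than their best combination.

The squared logarithm is optimal here as well. In the instances of Theorem 8, part 1, keep one predictor in each state. Then $\mathrm{DYN}=\mathrm{OPT}$ and $C\le4n^3\cdot\mathrm{OPT}+n^2$.

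## 5 Conclusion

Polylogarithmic dependence on the prediction error is a general property of metrical task systems, and the optimal rate is the square of the logarithm once the normalized error exceeds $\log\Delta$.

Two questions remain open. For smaller errors, our bounds leave a gap between $\log\log\Delta$ and its square. For $k$-server on many more than $k+1$ points, one wrong request changes the cost of very many configurations, so Theorem 4 gives no useful bound in terms of the request error. We have not determined the optimal rate in that setting.

## Appendix A: Proof of Theorem 1

Add $2^{-t}/|\text{layer }t|$ to the length of every edge into layer $t$. This increases $D$ and $\Lambda$ by at most 1. It therefore suffices to prove the bound $O(g(D,\Lambda))$ for positive lengths.

Let $w_v$ be the length of the edge from $v$ to its parent. A node is *live* if it has a descendant in the current layer, possibly itself. Fix $\lambda\ge1$, and put $\alpha=1/\lambda$ and $\delta=e^{-\lambda}$, so that $\delta^{-\alpha}=e$.

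**The flow.** Set $H_v=0$ on the current layer. For every other live node $v$ and each live child $c$ of $v$, define
$$H_v^{-1/\alpha}=\sum_{c'}(w_{c'}+H_{c'})^{-1/\alpha},\qquad x_c=x_v\Big(\frac{H_v}{w_c+H_c}\Big)^{1/\alpha}.$$
The sum runs over the live children of $v$, and $x_{\rm root}=1$. Nodes that are not live have $x=0$. Then $x$ is a unit flow from the root to the current layer.

Put $h_v=H_vx_v^\alpha$ and $V=H_{\rm root}$. The definitions give
$$h_v=w_cx_c^\alpha+h_c\tag{2}$$
for every live child $c$ of $v$. Multiplying (2) by $x_c$ and summing over the tree gives $V=\sum_vw_vx_v^{1+\alpha}$. Also $H_v\le\min_c(w_c+H_c)$, so $V\le D$.

**Lemma 11.** *Over the whole process, the decreases of the quantities $w_v\max\{x_v,\delta\}$ sum to at most $Q=e\lambda(1+\lambda)D$.*

*Proof.* For the existing edges, the arrival of a new layer has a simple effect. At each node $z$ of the previous layer, $H_z$ rises from 0 to its new value, which is $\infty$ if $z$ has no children. Raise these values continuously, one node at a time, treating an infinite value as a limit. A dot denotes the derivative while $H_z$ rises.

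Along the path from the root to $z$, every $H_v$ is nondecreasing and every $x_v$ is nonincreasing. For consecutive nodes $v,c$ of this path, differentiating the formula for $H_v$ gives $\dot H_v=(x_c/x_v)^{1+\alpha}\dot H_c$. Hence $\dot V=x_v^{1+\alpha}\dot H_v$ for every $v$ on the path, and
$$x_v\dot h_v\le x_v^{1+\alpha}\dot H_v=\dot V.\tag{3}$$
Differentiating (2) gives
$$\dot h_c-\dot h_v=\alpha w_cx_c^{\alpha-1}(-\dot x_c)\ge0.\tag{4}$$

Since $\dot h_{\rm root}=\dot V\ge0$, all values $h_v$ on the path are nondecreasing. A child $c'$ off the path, with parent $v$ on it, has flow $(h_v/(w_{c'}+H_{c'}))^{1/\alpha}$. So flows off the path do not decrease.

Let $v_0,v_1,\dots,v_m$ be the initial part of the path on which the flow exceeds $\delta$, where $v_0$ is the root. If $m=0$, none of the quantities in the lemma is decreasing. Otherwise, abbreviate each subscript $v_i$ to $i$. By (4), summation by parts, and (3),
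$$\begin{aligned}
\sum_{i=1}^mw_i(-\dot x_i)&\le\frac{\delta^{-\alpha}}{\alpha}\sum_{i=1}^mx_i(\dot h_i-\dot h_{i-1})\\
&\le e\lambda\Big(x_m\dot h_m+\sum_{i=1}^{m-1}(x_i-x_{i+1})\dot h_i\Big)\\
&\le e\lambda\,\dot V\Big(1+\sum_{i=1}^{m-1}\frac{x_i-x_{i+1}}{x_i}\Big)\ \le\ e\lambda(1+\lambda)\dot V.
\end{aligned}$$
The last inequality bounds the sum by $\ln(x_1/x_m)\le\lambda$. Since $V$ never decreases and ends at most $D$, integrating proves the lemma. ∎

**The walker.** We do not follow $x$ itself, because Lemma 11 does not control its small coordinates. We use it only to define *capacities*: $u_v=\max\{x_v,\delta\}$ for live $v$, and $u_v=0$ otherwise. Every live node above the current layer satisfies $\sum_cu_c\ge u_v$, where $c$ ranges over its children.

**Lemma 12.** *There is a walker $\mathcal A_\lambda$ whose expected cost at every time is at most $14(\lambda^2D+e^{-\lambda}\Lambda)$.*

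*Proof.* We describe the movement of probability mass. Whenever a fraction of the mass at a node moves, a walker at that node moves with the corresponding probability. Let $y_v$ be the mass in the subtree of $v$. When a layer arrives, update the capacities and make two sweeps.

*Upward sweep.* Process the non-root nodes from the bottom up. At $v$, send to the parent as much of the mass located at $v$ as possible, up to $(y_v-u_v)^+$. Afterwards, every node that holds mass satisfies $y_v\le u_v$. This includes the root, where $y=u=1$.

*Downward sweep.* Process the nodes above the new layer from the top down. A node $v$ holding mass $\mu>0$ satisfies $y_v\le u_v$, so it is live. Its children have enough spare capacity, because
$$\sum_c(u_c-y_c)^+\ge u_v-(y_v-\mu)\ge\mu.$$
Distribute $\mu$ among them so that every recipient stays within its capacity. It remains true that every node holding mass satisfies $y_v\le u_v$. At the end of the sweep, all mass is on the new layer.

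Consider the potential $\Psi=\sum_vw_v(y_v-u_v)^+$. Each upward move decreases $\Psi$ by exactly its cost. Downward moves and new nodes do not increase it. Decreases of capacity raise $\Psi$ by at most $Q+\delta\Lambda$ in total, where the second term accounts for each node ceasing to be live once. So the upward cost is at most $Q+\delta\Lambda-\Psi_{\rm end}$.

The total cost is twice the upward cost plus the final value of $\sum_vw_vy_v$. That value is at most
$$\Psi_{\rm end}+\sum_vw_vu_v\le\Psi_{\rm end}+\delta\Lambda+\delta^{-\alpha}V.$$
Hence the total cost is at most $2Q+eD+3\delta\Lambda\le14(\lambda^2D+e^{-\lambda}\Lambda)$. ∎

**Removing the parameter.** Let $\lambda$ range over $1,2,4,\dots$, and put
$$f_\lambda(t)=14(\lambda^2D_t+e^{-\lambda}\Lambda_t),$$
where $D_t$ and $\Lambda_t$ refer to the first $t$ layers. Each $f_\lambda$ is nondecreasing in $t$, and $\min_\lambda f_\lambda(t)=O(g(D_t,\Lambda_t))$.

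At time $t$, let $B$ be the least power of two that is at least $\min_\lambda f_\lambda(t)$. Follow $\mathcal A_{\lambda(t)}$, where $\lambda(t)$ is the least $\lambda$ with $14\lambda e^{-\lambda}\Lambda_t\le B$. Switch between walkers by passing through the root. Following $\mathcal A_\lambda$ on an interval that ends at time $t$ then costs at most $2f_\lambda(t)$ in expectation, including arrival and return.

If $\lambda^*$ minimizes $f_\lambda(t)$, then
$$14\cdot2\lambda^*e^{-2\lambda^*}\Lambda_t\le2\lambda^*e^{-\lambda^*}B\le B.$$
So $\lambda(t)\le2\lambda^*$, and therefore $14\lambda(t)^2D_t\le4B$.

While $B$ stays fixed, $\lambda(t)$ is nondecreasing. If $t$ is the last time with this value of $B$, the expected cost incurred under it is at most
$$\sum_{\lambda\le\lambda(t)}2\big(14\lambda^2D_t+B/\lambda\big)=O(B).$$
The values of $B$ grow geometrically, so the total expected cost is $O(g(D,\Lambda))$. ∎
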